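\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{KeyLemma}[Theorem]{Key Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Ex}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title[A short proof of structural stability]{A short proof of structural stability \\ of non-degenerate singularities \\ of integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kudryavtseva and Oshemkov showed that a compact non-degenerate singular fiber of a real-analytic integrable system is structurally stable if it satisfies their connectedness condition. We give an elementary proof of this theorem. It applies Vey's normal form to the unperturbed system only, and needs neither hidden torus actions nor the topological classification of singularities. Local equivalences come from the Morse lemma with parameters, and are glued by shifts along the Hamiltonian flows. The resulting equivalence is a diffeomorphism. An explicit example shows that smooth perturbations cannot be allowed.
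\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour of singular fibers of integrable systems under perturbations. An {\em integrable system} $(M^{2n},\omega,F)$ consists of a symplectic manifold and a {\em momentum map}
$$
F=(f_1,\dots,f_n):M\to\R^n
$$
whose components are in involution and are independent almost everywhere. Its {\em fibers} are the connected components of the level sets of $F$. We write $t\cdot m$ for the image of $m$ under the time-one flow of the Hamiltonian field $\sum t_iX_{f_i}$. This is a local $\R^n$-action preserving $F$, and {\em orbits} are always orbits of this action. The {\em rank} of a point $m$ is the rank of $\dd F(m)$, and the rank of a fiber is the least rank of its points. Points and fibers of rank less than $n$ are {\em singular}; the others are {\em regular}. The germ of the fibration along a singular fiber is a {\em semilocal singularity}.

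\begin{Definition}
Systems $(M_1,\omega_1,F_1)$ and $(M_2,\omega_2,F_2)$ are {\em equivalent} if some homeomorphism $\Phi:M_1\to M_2$ takes fibers onto fibers. They are {\em equivalent in a strong sense} if $F_2\circ\Phi=J\circ F_1$ for a homeomorphism $\Phi$ and a diffeomorphism $J$ between neighbourhoods of $F_1(M_1)$ and $F_2(M_2)$ in $\R^n$.
\end{Definition}

Except for the perturbation in Sec.~\ref{sec:example}, all systems are real-analytic. We denote by $M^\C$ a small complexification of $M$, with conjugation $z\mapsto\bar z$, and keep the same letters for holomorphic extensions. In particular, $t\cdot z$ is defined for $z\in M^\C$ and small $t\in\C^n$. Neighbourhoods are open.

\subsection{Structural stability}

We use the following notion from \cite[Def.~4.1]{K} and \cite[Def.~1.2]{KO}.

\begin{Definition}\label{def:stab}
The singularity at a compact fiber $\cL$ is {\em structurally stable in a strong sense} under real-analytic integrable perturbations if there are a neighbourhood $U_0$ of $\cL$ and a small open complexification $U_0^\C$ with the following property. For each neighbourhood $U_1\Subset U_0$ of $\cL$ there is $\varepsilon>0$ such that, whenever $(U_0,\tilde\omega,\tilde F)$ is a real-analytic integrable system with
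$$
\|\tilde\omega-\omega\|_{C^0(U_0^\C)}+\|\tilde F-F\|_{C^0(U_0^\C)}<\varepsilon,
$$
the systems $(U,\omega,F)$ and $(\tilde U,\tilde\omega,\tilde F)$ are equivalent in a strong sense for some open sets $U,\tilde U$ lying between $U_1$ and $U_0$.
\end{Definition}

The earlier results closest to our subject are the following.

1) Giacobbe \cite{Gia} studied infinitesimal stability of singular points for two degrees of freedom.

2) Izosimov proved in his thesis that focus singularities satisfying the connectedness condition are structurally stable, and that topological and smooth equivalence coincide for them (see the account in \cite[Sec.~1.1 and 3]{KO}).

3) Oshemkov and Tuzhilin \cite{OT} treated saddle-saddle singularities under component-wise smooth perturbations.

4) Kudryavtseva \cite[Example 4.2]{K} proved stability of compact non-degenerate orbits by means of hidden torus actions.

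5) Kudryavtseva and Oshemkov \cite{KO} proved stability of all compact non-degenerate fibers satisfying the connectedness condition. Their proof has three stages. Using \cite{K}, they show that symplectic normal forms at points and along orbits persist under perturbations. They then continue torus actions analytically along the fiber, which gives their Principle Lemma. Finally, they compare the combinatorial types of the two singularities and follow the proof of Zung's decomposition theorem \cite[Theorem 7.3]{Z1}.

Our aim is a simpler proof of the last result. Apart from standard facts of analysis, it uses only Theorem \ref{thm:vey} below, which is already needed to state the connectedness condition.

\subsection{Non-degenerate points: the local normal form}

A point of rank $0$ is {\em non-degenerate} if the linearizations of $X_{f_1},\dots,X_{f_n}$ at it span a Cartan subalgebra of $\mathfrak{sp}(2n,\R)$. A point of rank $\ell$ is non-degenerate if it becomes so after local reduction by $\ell$ components of $F$ that are independent at it. We count regular points as non-degenerate, and call a fiber non-degenerate if all its points are.

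\begin{Theorem}[Vey \cite{Vey}; see also \cite{Ito} and, for this formulation, {\cite[Sec.~2.1]{Izo}}]\label{thm:vey}
Let $m$ be a non-degenerate point of rank $\ell$. There are real-analytic coordinates $(x_j,y_j)_{j=1}^n$ centred at $m$, with $\omega=\sum\dd x_j\wedge\dd y_j$, and a real-analytic diffeomorphism germ $J:(\R^n,F(m))\to(\R^n,0)$, such that $J\circ F=h=(h_1,\dots,h_n)$ has the following form. For $j\le\ell$ one has $h_j=x_j$, and the other components are of the types
$$
\begin{array}{ll}
h_j=\frac12(x_j^2+y_j^2) & \mbox{(elliptic)},\\[2pt]
h_j=x_jy_j & \mbox{(hyperbolic)},\\[2pt]
h_{j-1}=x_{j-1}y_{j-1}+x_jy_j,\quad h_j=x_jy_{j-1}-x_{j-1}y_j & \mbox{(focus-focus pair)}.
\end{array}
$$
\end{Theorem}

The map $J\circ F$ is a {\em Vey momentum map} at $m$. The normal form shows that non-degeneracy is an open condition.

Over $\C$ the three types look the same. An elliptic component is a product of two linear forms, and for a focus-focus pair
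$$
h_{j-1}\pm\sqrt{-1}\,h_j=(x_{j-1}\pm\sqrt{-1}\,x_j)(y_{j-1}\mp\sqrt{-1}\,y_j).
$$
Let $\Lambda$ be the linear automorphism of $\C^n$ which replaces each focus-focus pair by these two combinations. Taking the linear factors as new coordinates $u_j,v_j$ for $j>\ell$, we get a holomorphic chart at $m$, called a {\em Vey chart}, in which
\begin{equation}\label{eq:q}
q:=\Lambda h=(x_1,\dots,x_\ell,\ u_{\ell+1}v_{\ell+1},\dots,u_nv_n).
\end{equation}
The Hamiltonian field of $q_j$ is a non-zero constant multiple of $\partial_{y_j}$ if $j\le\ell$, and of $u_j\partial_{u_j}-v_j\partial_{v_j}$ if $j>\ell$.

\subsection{The connectedness condition}

\begin{Definition}[{\cite[Sec.~1.3]{KO}}]\label{def:conn}
A compact non-degenerate fiber $\cL$ of rank $r$ satisfies the {\em connectedness condition} if the following holds for a Vey momentum map $J\circ F$ at some point $m_0\in\cL$ of rank $r$. Whenever $h_i$ is a hyperbolic component or the second component of a focus-focus pair, the set
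$$
\mathbb K_i=\{m\in U(\cL)\mid \dd(J_i\circ F)(m)=0\}
$$
is connected and contains all compact orbits of $\cL$. Here $U(\cL)$ is a small neighbourhood of $\cL$.
\end{Definition}

We will use only that $K_i:=\mathbb K_i\cap\cL$ is connected and contains all compact orbits of $\cL$. It is connected because a splitting of $K_i$ into two disjoint compact sets would split $\mathbb K_i$ for every sufficiently small $U(\cL)$.

\subsection{Main result}

\begin{Theorem}\label{thm:main}
Let $\cL$ be a compact non-degenerate singular fiber of a real-analytic integrable system. If $\cL$ satisfies the connectedness condition, then the singularity at $\cL$ is structurally stable in a strong sense under real-analytic integrable perturbations. Moreover, the equivalence can be realized by a $C^\infty$ diffeomorphism. Under $C^\infty$ integrable perturbations, stability may fail.
\end{Theorem}

With a homeomorphism in place of the diffeomorphism, this is the main theorem of \cite{KO}.

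The proof rests on two observations. First, one can correct the components of the perturbed momentum map one at a time, by subtracting a critical value computed on a single complex slice. The identity theorem then shows that the corrected function is a product of two coordinates all along its critical set, and this gives local equivalences. Second, two local equivalences differ by a small shift along the orbits. Shifts commute, so a partition of unity glues the local equivalences together.

The idea of normalizing at one point and continuing analytically along the sets $K_i$ is taken from \cite{KO}, where the focus case is credited to Izosimov. Lemma \ref{lem:charts} and Key Lemma \ref{lem:key} are non-symplectic counterparts of the two parts of their Principle Lemma, and both are proved here directly. A footnote in \cite[Sec.~3.1]{KO} says, without details, that the Principle Lemma could replace Zung's arguments. Representations of automorphisms by shifts along flows appear in Maksymenko \cite{Mak} and Miranda--Zung \cite[Sec.~3]{MZ}, and cocycles of such shifts are familiar from Duistermaat \cite{Dui} and Zung \cite{Z2}.

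\section{Perturbations of local singularities}\label{sec:local}

It is convenient to work with sequences. From now on, a tilde or a hat marks an object depending on an index $\nu\to\infty$, and assertions about it are meant for all large $\nu$. Convergence is uniform, and ``near $p$'' means ``on a neighbourhood of $p$ independent of $\nu$''.

We use two standard facts freely. Convergence of holomorphic maps implies convergence of their derivatives on compact sets. If $\xi$ is a diffeomorphism defined on $V$ and $\tilde\xi\to\xi$ in $C^1$ on compact sets, then $\tilde\xi$ is a diffeomorphism on any given open set $W\Subset V$, and its inverse is defined and converges to $\xi^{-1}$ on any given compact subset of $\xi(W)$.

All functions and maps in this section are holomorphic. The first lemma is classical; we include the proof because we need the convergence.

\begin{Lemma}[Morse lemma with parameters]\label{lem:morse}
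Let $P'\Subset P$ be polydiscs centred at the origin of $\C^2\times\C^k$, with coordinates $(u,v,w)$, and let $\tilde g\to uv$ on $P$. Then on $P'$
\begin{equation}\label{eq:morse}
\tilde g=\tilde u\tilde v+\tilde\rho(w),\qquad\mbox{where }\ \tilde u\to u,\quad\tilde v\to v,\quad\tilde\rho\to0.
\end{equation}
Any representation of this form near the origin has the same $\tilde\rho$.
\end{Lemma}

\begin{proof}
We omit tildes on auxiliary functions. The map $(\partial_v\tilde g,\partial_u\tilde g,w)$ tends to the identity. Hence $\tilde g(\cdot,\cdot,w)$ has exactly one critical point $(\alpha(w),\beta(w))$ in $P'$, and $\alpha,\beta$ are holomorphic and tend to $0$. Let $\tilde\rho(w)$ be the critical value, and put $u'=u-\alpha$, $v'=v-\beta$. Taylor's formula with integral remainder gives functions $A,C\to0$ and $B\to1$ on $P'$ such that
$$
\tilde g-\tilde\rho=Au'^2+Bu'v'+Cv'^2=(Du'+Cv')(v'+Au'/D),
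$$
where $D=\frac12(B+\sqrt{B^2-4AC})\to1$. This proves \eqref{eq:morse}. In any such representation, for $w$ near $0$, the point where $\tilde u=\tilde v=0$ is critical for $\tilde g(\cdot,\cdot,w)$. So $\tilde\rho(w)$ must be the critical value.
\end{proof}

Let $g$ be a function on a complex manifold, with critical set $Z=\Crit g$. Suppose that each point of $Z$ is the centre of a chart $(u,v,w)$ in which $g=uv$, and that $\tilde g\to g$ near each point of $Z$. Call $p\in Z$ {\em good for $\tilde g$} if there are points $\tilde p\to p$ and germs at $\tilde p$ of complex submanifolds of codimension $2$ contained in $\Crit\tilde g\cap\tilde g^{-1}(0)$.

\begin{Lemma}[Continuation]\label{lem:cont}
If $Z$ is connected and has a good point, then all its points are good. Moreover, near the centre of each chart as above, $\tilde g=\tilde u\tilde v$ with $\tilde u\to u$ and $\tilde v\to v$.
\end{Lemma}

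\begin{proof}
Around the centre of such a chart, take a polydisc $P$ on which \eqref{eq:morse} holds and $(\tilde u,\tilde v,w)$ are coordinates. The critical points of $\tilde g$ in $P$ lie on the submanifold $\{\tilde u=\tilde v=0\}$. On it, $w$ is a coordinate system and $\tilde g=\tilde\rho(w)$. If $P$ contains a good point, the corresponding germ is open in this submanifold, since both have codimension $2$. So $\tilde\rho\equiv0$ by the identity theorem. Then $\tilde g=\tilde u\tilde v$ on $P$, and all points of $Z\cap P$ are good. Thus the good points form an open and closed subset of $Z$, and both assertions follow.
\end{proof}

\begin{Lemma}[Shifts]\label{lem:shift}
Let $m\in M$ be a non-degenerate point of $(M,\omega,F)$.

{\rm(a)} There is $\kappa>0$ such that $t\mapsto t\cdot z$ is injective on $\{t\in\C^n\mid|t|<\kappa\}$ for every regular point $z\in M^\C$ near $m$.

{\rm(b)} If $\tilde\Phi_1,\tilde\Phi_2\to\id$ near $m$ and $F\circ\tilde\Phi_1=F\circ\tilde\Phi_2$, then $\tilde\Phi_2(z)=\tilde a(z)\cdot\tilde\Phi_1(z)$ near $m$ for some $\C^n$-valued functions $\tilde a\to0$.
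\end{Lemma}

\begin{proof}
In a Vey chart at $m$, the map $F$ is an invertible function of $q$. Hence $t$ acts on $z$ by
$$
(x_j,y_j)\mapsto(x_j,y_j+s_j)\quad(j\le\ell),\qquad
(u_j,v_j)\mapsto(e^{s_j}u_j,e^{-s_j}v_j)\quad(j>\ell),
$$
where $s=T(z)t$ and $T$ is an invertible holomorphic matrix. At a regular point no pair $(u_j,v_j)$ vanishes, which gives (a).

For (b), composing with $\tilde\Phi_1^{-1}$, we may assume that $\tilde\Phi_1=\id$. Let $\tilde x_j,\tilde y_j,\tilde u_j,\tilde v_j$ be the components of $\tilde\Phi_2$ on a small polydisc centred at $m$. Then $\tilde x_j=x_j$ and $\tilde u_j\tilde v_j=u_jv_j$. On the connected hypersurface $u_j=0$, the function $\tilde v_j$ is not identically zero, since it tends to $v_j$. So $\tilde u_j$ vanishes there. Thus $\tilde u_j/u_j$ is holomorphic, and it tends to $1$ by the maximum principle. Put $\tilde s_j=\tilde y_j-y_j$ for $j\le\ell$ and $\tilde s_j=\log(\tilde u_j/u_j)$ for $j>\ell$. Then $\tilde v_j=e^{-\tilde s_j}v_j$, and $\tilde a=T^{-1}\tilde s$ is as required.
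\end{proof}

\section{Perturbations of semilocal singularities}\label{sec:semi}

Here we state Key Lemma, which provides local equivalences, and glue them together.

Let $\cL$, $m_0$ and $J$ be as in Definition \ref{def:conn}. Shrink $M$ and $M^\C$ around $\cL$ so that all points of $M$ are non-degenerate and $F(M^\C)$ is relatively compact in a domain on which $J$ is biholomorphic. Composing $F$ and its small perturbations with $J$ affects neither the hypothesis nor the conclusion of the theorem. So we assume that {\em $F$ itself is a Vey momentum map at $m_0$}.

\begin{KeyLemma}\label{lem:key}
The fiber $\cL$ has an arbitrarily small connected, conjugation-invariant neighbourhood $\Omega$ in $M^\C$ with the following property. Let $Q\subset\Omega\cap M$ be compact, and let $(\tilde\omega,\tilde F)$ be integrable systems on $\Omega\cap M$ whose holomorphic extensions converge to $(\omega,F)$ on $\Omega$. Then there are holomorphic maps $\tilde J\to\id$ near $F(Q)$, commuting with conjugation, such that near each point $m\in Q$ the equation
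\begin{equation}\label{eq:equiv}
F\circ\tilde\Phi=\tilde J\circ\tilde F
\end{equation}
has holomorphic solutions $\tilde\Phi=\tilde\Phi_m\to\id$.
\end{KeyLemma}

The map $\tilde J$ is the same for all $m$, while the maps $\tilde\Phi_m$ need not be real or symplectic. The lemma is proved in App.~\ref{app:key}.

\subsection{Proof of Theorem \ref{thm:main}}

Put $U_0^\C=\Omega$ and $U_0=\Omega\cap M$. Given $U_1\Subset U_0$, let $Q$ be its closure. If no $\varepsilon$ were suitable in Definition \ref{def:stab}, there would be a sequence of counterexamples converging to $(\omega,F)$ on $\Omega$. So it suffices to take a sequence as in Key Lemma and to construct the equivalence for large $\nu$. The maps $\tilde J$ restrict to real-analytic diffeomorphisms on a fixed neighbourhood $W\subset\R^n$ of $F(Q)$.

{\em Step 1: the cocycle.} Cover $Q$ by finitely many open sets $V_\alpha\Subset U_0\cap F^{-1}(W)$ such that \eqref{eq:equiv} has holomorphic solutions $\tilde\Phi_\alpha\to\id$ near the closure of $V_\alpha$. The map $z\mapsto\overline{\tilde\Phi_\alpha(\bar z)}$ is also a solution. Add it to the list with a new index $\alpha^*$, and put $V_{\alpha^*}=V_\alpha$ and $\alpha^{**}=\alpha$. On $V=\bigcup V_\alpha$, choose a smooth partition of unity $\{\chi_\alpha\}$ subordinate to this cover, with $\chi_{\alpha^*}=\chi_\alpha$.

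By compactness, one $\kappa$ serves in Lemma \ref{lem:shift}(a) near the whole closure of $V$. By \eqref{eq:equiv}, the point $\tilde\Phi_\alpha(z)$ is regular for $F$ whenever $z$ is regular for $\tilde F$, and such $z$ are dense in $V_\alpha$. Hence a continuous function $a$ with $|a|<\kappa$ on an open subset of $V_\alpha$ is determined by the map $a\cdot\tilde\Phi_\alpha$.

Cover the closure of $V_\alpha\cap V_\beta$ by finitely many neighbourhoods given by Lemma \ref{lem:shift}(b). By the uniqueness just noted, the local shifts fit together into real-analytic functions $\tilde a_{\alpha\beta}:V_\alpha\cap V_\beta\to\C^n$, which tend to $0$ with their derivatives and satisfy
$$
\tilde\Phi_\beta=\tilde a_{\alpha\beta}\cdot\tilde\Phi_\alpha .
$$
Since $t'\cdot(t\cdot z)=(t+t')\cdot z$ and $\overline{t\cdot z}=\bar t\cdot\bar z$, uniqueness also gives
$$
\tilde a_{\alpha\gamma}=\tilde a_{\alpha\beta}+\tilde a_{\beta\gamma},\qquad
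\tilde a_{\alpha^*\beta^*}=\overline{\tilde a_{\alpha\beta}}.
$$

{\em Step 2: gluing.} On $V_\alpha$ put
$$
\tilde b_\alpha=\sum_\gamma\chi_\gamma\tilde a_{\alpha\gamma},\qquad
\tilde\Phi=\tilde b_\alpha\cdot\tilde\Phi_\alpha .
$$
On overlaps $\tilde b_\alpha=\tilde b_\beta+\tilde a_{\alpha\beta}$, so $\tilde b_\alpha\cdot\tilde\Phi_\alpha=\tilde b_\beta\cdot\tilde\Phi_\beta$. Thus $\tilde\Phi:V\to M^\C$ is a well-defined smooth map. It takes values in $M$, because the conjugate of $\tilde b_\alpha\cdot\tilde\Phi_\alpha$ is $\tilde b_{\alpha^*}\cdot\tilde\Phi_{\alpha^*}=\tilde\Phi$. It satisfies \eqref{eq:equiv}, because shifts preserve $F$. Finally, $\tilde\Phi\to\id$ in $C^1$ on compact subsets of $V$.

Fix an open set $U$ with $Q\subset U\Subset V$. For large $\nu$, the map $\tilde\Phi$ takes some open set $\tilde U$ with $Q\subset\tilde U\subset V$ diffeomorphically onto $U$, and $\tilde F(\tilde U)\subset W$. By \eqref{eq:equiv}, the pair $(\tilde\Phi,\tilde J)$ is the required equivalence. The last assertion of the theorem is proved in Example \ref{ex}. \qed

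\section{A singularity unstable under smooth perturbations}\label{sec:example}

In \cite[Sec.~4]{KO}, instability under smooth perturbations is observed for a saddle-saddle singularity of the Kovalevskaya top. Here is an explicit model of the same phenomenon.

\begin{Ex}\label{ex}
Take $\R^2\times T^*S^1$ with the form $\dd x\wedge\dd y+\dd\theta\wedge\dd p$ and the functions
$$
f_1=y^2-x^2+x^4,\qquad f_2=p^2-\sin^2\theta .
$$
Let $M$ be its quotient by the free involution $\tau(x,y,\theta,p)=(-x,-y,\theta+\pi,p)$. The map $F=(f_1,f_2)$ descends to $M$ and is proper. Since $f_1,f_2$ are Morse functions of separate variables, the fiber $\cL=F^{-1}(0)$ is non-degenerate. Its only compact orbit is the image of the origin, where a Vey momentum map has the form $(J_1(f_1),J_2(f_2))$. For $U(\cL)=\{|f_1|,|f_2|<\delta\}$, the sets $\mathbb K_1$ and $\mathbb K_2$ are the images of the connected sets $\{0\}\times\{|f_2|<\delta\}$ and $\{|f_1|<\delta\}\times\{0\}$. So the connectedness condition holds.

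Put $\psi(x,y)=\operatorname{sgn}(x)\,e^{1/f_1}$ where $f_1<0$, and $\psi=0$ elsewhere. This function is smooth and odd, and it Poisson commutes with $f_1$. Hence
$$
F_\varepsilon=(f_1,\ f_2+\varepsilon\psi\cos\theta),\qquad0<\varepsilon<1,
$$
is a smooth integrable system on $M$, which tends to $F$ in $C^\infty$ as $\varepsilon\to0$.

By the {\em branch set} of a fiber we mean the set of points near which it is not a topological surface. For small $c<0$, the involution exchanges the two ovals of $\{f_1=c\}$. So the fiber $F^{-1}(c,0)$ is homeomorphic to $S^1\times\{f_2=0\}$, and its branch set consists of two disjoint circles. Such fibers lie in every neighbourhood of $\cL$.

On the other hand, every fiber of $F_\varepsilon$ has a connected or empty branch set. Indeed, it is the image of a product $C_1\times C_2$, where $C_1$ is a component of some level $\{f_1=c\}$, and $C_2$ is a component of a level of $f_2+\varepsilon\psi(C_1)\cos\theta$. For $c<0$ the two saddles of the latter function have different values $\pm\varepsilon\psi(C_1)$. So each factor is a point, a circle or a figure eight, unless $c\ge0$ and $C_2=\{f_2=0\}$. The branch set of $C_1\times C_2$ is therefore disconnected only if $c>0$ and $C_2=\{f_2=0\}$, and in that case $\tau$ identifies its two components.

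Level sets of $F_\varepsilon$ are locally connected, so a compact fiber of its restriction to an open set is a whole fiber of $F_\varepsilon$. Thus no such restriction is equivalent to the restriction of $F$ to a neighbourhood of $\cL$.
\end{Ex}

\appendix

\section{Proof of Key Lemma \ref{lem:key}}\label{app:key}

Let $\Lambda$ be the linear map in \eqref{eq:q} for the point $m_0$. Put $G=(g_1,\dots,g_n)=\Lambda F$ and $\tilde G=\Lambda\tilde F$. Then $G=0$ on $\cL$, and $G=q$ in the Vey chart at $m_0$. The operation $g\mapsto g^*$, where $g^*(z)=\overline{g(\bar z)}$, exchanges the two functions $g_i$ of each focus-focus pair and fixes the others. It permutes the $\tilde g_i$ in the same way.

Call a holomorphic chart {\em adapted} if each $g_i$ is either a coordinate or a product of two coordinates, and no coordinate is used twice. The next lemma concerns only the unperturbed system and is proved in App.~\ref{app:charts}.

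\begin{Lemma}\label{lem:charts}
Every point of $\cL$ is the centre of an adapted chart. The set $N_i=\cL\cap\Crit g_i$ is empty for $i\le r$ and connected for $i>r$.
\end{Lemma}

\begin{proof}[Proof of Key Lemma]
We use the maximum norm on $\C^k$.

{\em Step 1: the neighbourhood.} For each $m\in\cL$, choose a small polydisc $P_m$ centred at $m$ in an adapted chart. For $m_0$ use the Vey chart and a polydisc of radius $2\eta$, where $\eta<1$. The conjugate $P_m^*$ of $P_m$ is again a polydisc of an adapted chart centred at $m$. Put
$$
\Omega_\delta=\Big\{z\in\bigcup_{m\in\cL}(P_m\cup P_m^*)\ \Big|\ |G(z)|<\delta\Big\},\qquad\Omega=\Omega_{\eta^2}.
$$
These sets are conjugation-invariant. They are connected, since they meet each polydisc in a set which is star-shaped about its centre.

Given $Q$, fix $\delta<\eta^2$ with $Q\subset\Omega_\delta$, and put $Z_i=\Omega_\delta\cap\Crit g_i$. If $Z_i$ meets one of the polydiscs, then the centre belongs to $N_i$, and the intersection is an open star-shaped piece of a coordinate subspace of codimension $2$. By Lemma \ref{lem:charts}, $Z_i$ is therefore empty for $i\le r$ and connected for $i>r$.

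{\em Step 2: correcting one component.} Fix $i>r$, and put $w=(g_k)_{k\ne i}$ and $\tilde w=(\tilde g_k)_{k\ne i}$. In $P_{m_0}$ consider the slice
$$
S=\{y_k=0\ \ (k\le r),\quad u_k=\eta\ \ (k>r,\ k\ne i),\quad|u_i|,|v_i|<\eta,\quad|w|<\eta^2\}\subset\Omega .
$$
On $S$, each component $g_k$ of $w$ equals $x_k$ or $\eta v_k$. So $(u_i,v_i,w)$ identifies $S$ with the full polydisc given by the above inequalities. Its centre $p$ lies in $Z_i$. By the formulas after \eqref{eq:q}, the $n-1$ fields $X_{g_k}$, $k\ne i$, span a complement to $T_pS$.

The functions $(u_i,v_i,\tilde w)$ are coordinates on a part of $S$ which they map onto any given slightly smaller polydisc. In these coordinates $\tilde g_i|_S\to u_iv_i$. Lemma \ref{lem:morse} gives functions $\tilde\rho_i\to0$ on $\{c\in\C^{n-1}\mid|c|<\delta\}$ such that, near $p$,
\begin{equation}\label{eq:slice}
\tilde g_i|_S=\tilde u\tilde v+\tilde\rho_i(\tilde w),\qquad\tilde u\to u_i,\quad\tilde v\to v_i .
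\end{equation}
Put $\hat g_i=\tilde g_i-\tilde\rho_i(\tilde w)$. These functions are defined and converge to $g_i$ near every point of $\Omega_\delta$.

We claim that $p$ is good for $\hat g_i$. The involution identities $\dd\tilde g_k\wedge\dd\tilde g_l\wedge\tilde\omega^{n-1}=0$ extend from $\Omega\cap M$ to $\Omega$. So the $\tilde\omega$-Hamiltonian fields of the $\tilde g_k$, $k\ne i$, which converge to $X_{g_k}$ near $p$, preserve $\hat g_i$. Let $\tilde p\to p$ be the point of $S$ where $\tilde u$, $\tilde v$ and $\tilde w$ vanish. The flows of these fields identify the germ of $M^\C$ at $\tilde p$ with the germ of $S\times\C^{n-1}$ at $(\tilde p,0)$. There $\hat g_i$ does not depend on the second factor, so it equals $\tilde u\tilde v$. This proves the claim.

By Lemma \ref{lem:cont}, all points of $Z_i$ are good for $\hat g_i$, and $\hat g_i$ factors near each of them.

{\em Step 3: the map $\tilde J$.} For $i\le r$ put $\tilde\rho_i=0$ and $\hat g_i=\tilde g_i$. For $c\in\C^n$ with $|c|<\delta$, define
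$$
\tilde H_i(c)=c_i-\tilde\rho_i\big((c_k)_{k\ne i}\big),\qquad\tilde J=\Lambda^{-1}\circ\tilde H\circ\Lambda .
$$
Then $\tilde J\to\id$ and $\Lambda\circ\tilde J\circ\tilde F=(\hat g_1,\dots,\hat g_n)$.

Let us check that $\tilde J$ commutes with conjugation. Suppose that $g_k^*=g_i$ with $i>r$, and keep the notation of Step 2. Conjugating the formula for $\hat g_k$ gives $\hat g_k^*=\tilde g_i-\tilde\sigma(\tilde w)$, where $\tilde\sigma\to0$ is obtained from $\tilde\rho_k$ by conjugating its Taylor coefficients and exchanging the variables within focus-focus pairs. We have to show that $\tilde\sigma=\tilde\rho_i$. The point $\bar p\in Z_k$ is good for $\hat g_k$, so $p$ is good for $\hat g_k^*$. By Lemma \ref{lem:cont}, $\hat g_k^*$ factors near $p$. Restricting to $S$, we get a representation \eqref{eq:slice} with $\tilde\sigma$ in place of $\tilde\rho_i$. Hence $\tilde\sigma=\tilde\rho_i$ by the uniqueness in Lemma \ref{lem:morse}.

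{\em Step 4: the maps $\tilde\Phi_m$.} A point $m\in Q$ lies in one of the polydiscs of Step 1. Whenever $g_i=uv$ in this chart and $m\notin Z_i$, say $u(m)\ne0$, take $g_i$ as a coordinate instead of $v$. We obtain an adapted chart $\xi$ near $m$ in which $g_i$ is a coordinate if $m\notin Z_i$, and a product $u_iv_i$ of coordinates vanishing at $m$ if $m\in Z_i$.

In the first case replace the coordinate $g_i$ by $\hat g_i$. In the second case replace $u_i,v_i$ by the factors $\tilde u_i\to u_i$, $\tilde v_i\to v_i$ of $\hat g_i$ given by Step 2. Keep the remaining coordinates. This yields charts $\tilde\xi\to\xi$ near $m$, and $\hat g_i$ has the same expression in $\tilde\xi$ as $g_i$ has in $\xi$. So $\tilde\Phi_m=\xi^{-1}\circ\tilde\xi$ satisfies $g_i\circ\tilde\Phi_m=\hat g_i$ for all $i$, which is \eqref{eq:equiv}.
\end{proof}

\section{Adapted charts along the unperturbed fiber}\label{app:charts}

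\begin{proof}[Proof of Lemma \ref{lem:charts}]
Let $N_i'$ be the set of points of $\cL$ each of whose complex neighbourhoods contains a non-empty complex submanifold of codimension $2$ lying in $\Crit g_i$. It is a closed subset of $N_i$, and it contains $m_0$ if $i>r$.

{\em Step 1: the form of $g_i$ at points of $N_i'$.} In a Vey chart at any $m\in\cL$ we have $G=\gamma\circ q$ for a biholomorphic germ $\gamma$ of $(\C^n,0)$. The functions $q_j$ depend on disjoint sets of variables. Hence, for any holomorphic function germ $\beta$,
\begin{equation}\label{eq:crit}
\partial_j\beta(0)\ne0\quad\Longrightarrow\quad\Crit(\beta\circ q)\subset\Crit q_j\ \mbox{ near }m.
\end{equation}

Let $m\in N_i'$, and choose $j=j(i)$ with $\partial_j\gamma_i(0)\ne0$. By \eqref{eq:crit}, $q_j=u_jv_j$, and in a small polydisc $\Crit g_i$ is contained in $Y=\{u_j=v_j=0\}$. It has interior points in $Y$ by the definition of $N_i'$, so it equals $Y$ by the identity theorem. In particular, $Y\cap\cL\subset N_i'$ and $g_i|_Y=0$. Since $q(Y)$ is a neighbourhood of $0$ in the hyperplane $\{c_j=0\}$, the germ $\gamma_i(c)$ is divisible by $c_j$. Thus
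\begin{equation}\label{eq:unit}
g_i=e_i\,u_{j(i)}v_{j(i)},\qquad e_i(m)\ne0,
\end{equation}
with $e_i$ holomorphic, and $\dd\gamma_i(0)$ is proportional to $\dd c_{j(i)}$. As $\dd\gamma(0)$ is invertible, distinct indices $i$ with $m\in N_i'$ have distinct $j(i)$.

{\em Step 2: for $i>r$, the set $N_i$ equals $N_i'$, is connected, and contains all compact orbits of $\cL$.} We distinguish the types of the components of $F$ at $m_0$.

If $f_i$ is hyperbolic, then $N_i=K_i$. By Step 1, the non-empty closed set $N_i'$ is open in the connected set $K_i$. So $N_i'=K_i$.

Let $f_{i-1},f_i$ be a focus-focus pair, so that $2\sqrt{-1}\,f_i=g_{i-1}-g_i$. By conjugation, $N_{i-1}'=N_i'$ and $N_{i-1}=N_i$; hence $N_i\subset K_i$. At $m\in N_i'$ we have $j(i-1)\ne j(i)$, so \eqref{eq:crit} applies to $\beta=\gamma_{i-1}-\gamma_i$ and $j=j(i)$. It gives $K_i\subset Y\cap\cL\subset N_i'$ near $m$. Again $N_i'$ is open and closed in $K_i$, so $N_i'=N_i=K_i$.

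If $f_i=g_i$ is elliptic, let $E$ be the set of points of $N_i'$ at which its real Hessian is positive semidefinite. It is closed and contains $m_0$. Near $m\in E$, the manifold $Y=\Crit g_i$ is conjugation-invariant, so $Y\cap M$ is a submanifold of codimension $2$ in $M$. By \eqref{eq:unit} the Hessian has rank $2$, so it is positive definite transversally to $Y\cap M$. Thus near $m$ the function $f_i$ vanishes on $Y\cap M$ and is positive elsewhere on $M$. All points of $\cL$ near $m$ therefore belong to $E$. Since $\cL$ is connected, $E=N_i'=N_i=\cL$.

{\em Step 3: the charts.} Let $A$ be the set of points of $\cL$ at which $\dd g_1,\dots,\dd g_r$, together with the non-zero covectors among $\dd g_{r+1},\dots,\dd g_n$, are linearly independent. Let $m\in A$ have rank $\ell$. Exactly $n-\ell$ of the $g_i$ are critical at $m$, all with $i>r$, and by Step 2 they have the form \eqref{eq:unit}. In the Vey chart at $m$, replace each $u_{j(i)}$ by $e_iu_{j(i)}$. Replace $x_1,\dots,x_\ell$ by the other $\ell$ functions $g_i$, whose differentials at $m$ span the same space. The result is an adapted chart centred at $m$. In such a chart the non-zero $\dd g_i$ are independent at every point, so $A$ is open in $\cL$. It remains to prove that $A=\cL$.

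{\em Step 4.} Suppose not. The set $\cL\setminus A$ is compact, and it is a union of orbits because the flows preserve $G$. Take an orbit $\cO$ of least rank $\ell$ in it. Any point $m$ in the closure of $\cO$ has rank at most $\ell$, and hence exactly $\ell$. In a Vey chart at $m$, the points of $\cL$ of rank $\ell$ have all coordinates zero except $y_1,\dots,y_\ell$, so they lie on the orbit of $m$. Therefore $m\in\cO$, and $\cO$ is compact. By Step 2, $\dd g_i=0$ on $\cO$ for all $i>r$. Since the rank is at least $r$ everywhere on $\cL$, the covectors $\dd g_1,\dots,\dd g_r$ are independent on $\cO$. So $\cO\subset A$, a contradiction.
\end{proof}

\end{document}
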